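# Properness of Kusner's classifying map via inscribed balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusner proved that conformal type and asymptotic necksizes define a proper map on the moduli space of Alexandrov embedded constant mean curvature surfaces of genus $g$ with $k$ ends. His proof rests on the global structure theory of Korevaar and Kusner. We give a direct proof from one differential inequality, which compares the inscribed radius with the Hopf differential.

## 1. Introduction

A connected surface $f:\Sigma\to\mathbb R^3$ of constant mean curvature $H>0$ is *Alexandrov embedded* if $f$ extends to a proper immersion $F:W\to\mathbb R^3$ of a 3-manifold with $\partial W=\Sigma$, and the mean curvature normal $\nu$ points into $W$. Let $\mathcal M_{g,k}$ be the space of such surfaces with $H=1$, genus $g$ and $k$ labeled ends, modulo rigid motions.

The theorem that defines necksizes is the following; see also [KMP, Theorem 2.2 and Remark 1.7].

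**Asymptotics theorem** [KKS]. *Each end of a surface in $\mathcal M_{g,k}$ converges exponentially, with all derivatives, to an end of an embedded Delaunay unduloid.*

If that unduloid has neck length $n\in(0,\pi]$, the necksize of the end is $\frac12(1-\cos n)$. The map
$$\Phi:\mathcal M_{g,k}\to\mathcal R_{g,k}\times\mathbb R_+^k$$
records the conformal class, in the Riemann moduli space $\mathcal R_{g,k}$, and the necksizes. For $k=0$ the domain is a point or empty by Alexandrov's theorem, so we assume $k\ge1$.

**Theorem.** *The map $\Phi$ is proper. More precisely, let $f_i\in\mathcal M_{g,k}$ have convergent conformal classes and necksizes bounded away from zero. After taking a subsequence and applying rigid motions and reparametrizations:*

* *(a) the $f_i$ converge smoothly on compact sets to some $f\in\mathcal M_{g,k}$;*
* *(b) their asymptotic unduloids converge to those of $f$, and the exponential estimates on the ends are uniform in $i$.*

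This is convergence in the topology of [KMP], whose charts vary the asymptotes and add a normal graph that is small in a norm with a small exponential weight.

### Earlier work

Properness is Theorem 2.1 of Kusner [K], and I know of no other proof of the full statement. Kusner starts from the results of Korevaar and Kusner [KK]: enclosure of the surface in a uniform neighborhood of a piecewise linear graph, linear area growth, and total curvature bounds. He treats long edges of the graph by Alexandrov reflection. He treats short loops by analyzing the ends of a minimal surface of finite total curvature, using the strong half-space theorem and a Gauss–Bonnet argument on cones.

For genus zero and three ends, [GKS] proves properness of a different classifying map, also using [KK]. Meeks and Tinaglia [MT] prove curvature estimates for embedded discs and annuli, building on Colding–Minicozzi theory.

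### What is new

The proof below uses none of these tools. In particular it needs no enclosure theorem, no a priori area or total curvature bound, and no global minimal surface theory. It uses the asymptotics theorem for one surface at a time, with no uniformity assumed. Everything else is textbook material or is proved here.

The starting point, Lemma 1, is a logarithmic form of the two-point inequality of Andrews [A] and Brendle [B1, B3]. See [ALM] for the treatment of the diagonal, [B2] for Alexandrov immersions, and Niu [N] for a distributional version on embedded CMC hypersurfaces. We include the short calculation. The idea that osculating inscribed balls force circular curvature lines comes from [B1] and Andrews–Li [AL].

The new contribution is to derive two local curvature estimates from this inequality. Lemma 3 applies away from umbilics and also bounds the Hopf differential. Lemma 4 carries the estimate across the umbilics. The theorem then follows by a normal families argument.

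## 2. The Hopf differential

Let $ds^2$, $da$ and $\Delta$ be the induced metric, area element and Laplacian. Write the principal curvatures as $\kappa_{1}=H+\lambda$ and $\kappa_2=H-\lambda$, with $\lambda\ge0$, so that $K=H^2-\lambda^2$. Subscripts $1,2$ on other functions denote derivatives in unit principal directions $e_1,e_2$.

The Hopf differential $Q$ is the holomorphic quadratic differential whose real part is the trace-free second fundamental form. Thus $|Q|=\lambda\,ds^2$. In a conformal coordinate, with Euclidean Laplacian $\Delta_0$, write
$$ds^2=e^{2u}|dz|^2,\qquad Q=h\,dz^2,\qquad\text{so that}\qquad \Delta_0u=-Ke^{2u}.$$

Away from umbilics put $\sigma=\log\lambda$. Since $\log|h|$ is harmonic, $\Delta\sigma=2K$. There are local *flat coordinates* $w=x+\mathrm iy$ with $Q=dw^2$. In them $\partial_x$ is parallel to $e_1$, and
$$ds^2=e^{-\sigma}|dw|^2,\qquad \Delta_0\sigma=2(H^2e^{-\sigma}-e^{\sigma}).\tag{1}$$
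A *flat disc of radius $R$* is an open subset of $\Sigma$ mapped bijectively onto $\{|w|<R\}$ by a flat coordinate.

An unduloid with $H=1$ is a cylinder $\mathbb C/\ell\mathbb Z$ in its flat coordinate, and the $x$-circles are its parallels. At a neck $\lambda=2\pi/n-1$, so
$$\ell^2=n(2\pi-n).$$
On an end asymptotic to this unduloid, the closed form $\sqrt Q$ differs from that of the unduloid by an exponentially small term. Its primitive $w$ therefore identifies a subend with a half-cylinder in $\mathbb C/\ell\mathbb Z$. In this coordinate $f-f^D$ decays exponentially with all derivatives, where $f^D$ is a flat parametrization of the unduloid. Taking $z=e^{2\pi\mathrm iw/\ell}$ shows that
$$Q\text{ has a double pole at each puncture, with leading coefficient }-(\ell/2\pi)^2.\tag{2}$$

We use a standard local estimate. If the second fundamental form $A$ is bounded on an intrinsic ball, then near each point of a smaller ball the surface is a graph of definite size, with bounds on all derivatives.

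## 3. The inscribed ball inequality

Give $W$ the complete flat metric induced by $F$. For $p\in\Sigma$, consider closed Euclidean balls that are tangent at $f(p)$ on the side of $\nu$ and lift to $W$ through $p$. They are nested and have radii at most $1/\kappa_1$. By completeness there is a largest one. Call its lift $B_p$, its center $c(p)\in W$, and its radius $1/\mu(p)$. Put
$$m=\mu-H\ \ge\lambda .$$

**Lemma 1.** *The function $m$ is positive, and $\phi=\log m$ is locally Lipschitz. In the sense of distributions,*
$$\Delta\phi\ \ge\ 2K+2H\beta+E,\tag{3}$$
*where*
$$\beta=\frac{m^2-\lambda^2}{m},\qquad E=\frac{\phi_1^2}{\tau}+\tau\phi_2^2,\qquad \tau=\frac{m-\lambda}{m+\lambda}.$$
*On $\{\tau=0\}$ we have $\phi_1=0$ almost everywhere, and there we set $E=0$.*

*Proof.* **Local description of $\mu$.** Fix $p_0$. The immersion $F$ is injective on the compact set $B_{p_0}$, hence on a compact neighborhood of it. Let $B'$ be an open ball slightly larger than $F(B_{p_0})$, and let $N$ be the component of $F^{-1}(B')$ containing $B_{p_0}$. Then $F$ embeds $N$ as a relatively closed region of $B'$ bounded by $f(N\cap\Sigma)$.

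A ball in $B'$ tangent at $f(p)$ on the side of $\nu$, with $p\in N\cap\Sigma$, therefore lifts through $p$ exactly when its interior misses $f(N\cap\Sigma)$. So at $p=p_0$,
$$\mu(p)=\sup_{q\in N\cap\Sigma,\ q\ne p}Z(p,q),\qquad Z(p,q)=\frac{2\langle f(q)-f(p),\nu(p)\rangle}{|f(q)-f(p)|^2}.\tag{4}$$

In local coordinates, with $|\theta|=1$, Taylor's formula shows that $Z(p,p+s\theta)$ extends smoothly to $s=0$. The right side of (4) is thus a supremum of functions of $p$ that are uniformly bounded in $C^2$ near $p_0$. It is Lipschitz and semiconvex. By its continuity the corresponding balls stay in $B'$, so (4) holds for all $p$ near $p_0$.

If $m(p)=0$, the surface touches a sphere of the same mean curvature from outside. By the strong maximum principle it is spherical near $p$. Then $Q\equiv0$, contradicting (2). Hence $m>0$, and $\phi$ is locally semiconvex.

A semiconvex function is twice differentiable almost everywhere, and its distributional Laplacian dominates its pointwise Laplacian [EG, §§6.3–6.4]. It suffices to check (3) at a point $p$ of twice differentiability.

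**Case $m=\lambda$.** Here $\sigma$ touches $\phi$ from below, so $\nabla\phi=\nabla\sigma$ and $\Delta\phi\ge2K$. Along the geodesic $q(s)$ from $p$ in direction $e_1$,
$$Z(p,q(s))=\kappa_1+\tfrac s3\lambda_1+O(s^2).$$
This is at most $\mu(p)=\kappa_1$ for both signs of $s$, so $\phi_1=0$.

**Case $m>\lambda$.** The supremum in (4) is attained at some $q\neq p$, where $B_p$ is again tangent to $\Sigma$. Put
$$X=f(q)-f(p),\qquad Y=2X/|X|^2,\qquad a_j=\langle Y,e_j\rangle .$$
Then $\nu(q)=\nu(p)-\mu X$, and the reflected vectors $e_j-a_jX$ form an orthonormal tangent frame at $q$. Move $p$ and $q$ together, using normal coordinates for these two frames. At the initial pair,
$$X_j=-a_jX,\qquad \Delta X=2H(\nu(q)-\nu(p))=-2H\mu X.$$
Since $Y$ is homogeneous of degree $-1$ in $X$, it follows that
$$Y_j=a_jY,\qquad \Delta Y=(2H\mu+2|a|^2)Y.$$
Also $\nu_j=-\kappa_je_j$ and $\Delta\nu=-|A|^2\nu$. The function $Z=\langle Y,\nu\rangle$ touches $\mu$ from below, so
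$$\mu_j=(\mu-\kappa_j)a_j,\qquad \Delta\mu\ge2H\mu^2-|A|^2\mu+2\sum_j(\mu-\kappa_j)a_j^2 .$$
Now $2H\mu^2-|A|^2\mu=m(2K+2H\beta)$, while $\mu-\kappa_1=m-\lambda$ and $\mu-\kappa_2=m+\lambda$. Substitution in $\Delta\phi=\Delta\mu/m-|\nabla\phi|^2$ gives (3). ∎

Away from umbilics, define the scale invariant function
$$U=\frac m\lambda-1=e^{\phi-\sigma}-1\ \ge0 .$$
It vanishes exactly where $\mu=\kappa_1$. In flat coordinates, (3) gives
$$\Delta_0U\ge2HU(U+2)+(1+U)\Big[\tau^{-1}\phi_x^2+(\phi_x-\sigma_x)^2+\tau\phi_y^2+(\phi_y-\sigma_y)^2\Big].$$
By the inequality $\alpha s^2+(s-t)^2\ge\alpha t^2/(1+\alpha)$, the bracket is at least $(\sigma_x^2+\tau\sigma_y^2)/(1+\tau)$. This remains true where $\tau=0$, since $\phi_x=0$ there. As $\tau=U/(U+2)$, we obtain
$$\Delta_0U\ \ge\ 2HU(U+2)+\sigma_x^2+\tfrac12U(\sigma_x^2+\sigma_y^2).\tag{5}$$

## 4. Curvature estimates

If $U$ is small, the curvature lines close up around a neck. This cannot happen inside a disc.

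**Lemma 2.** *There is a universal $\varepsilon>0$ with the following property. Suppose $\Lambda=\lambda(p)\ge H$. Suppose the intrinsic ball $\mathcal B$ of radius $10/\Lambda$ about $p$ lies in a simply connected open subset of $\Sigma$, and $\lambda\le4\Lambda$ on $\mathcal B$. Then*
$$\int_{\mathcal B\cap\{\lambda>\Lambda/2\}}U\,da\ \ge\ \varepsilon\Lambda^{-2}.$$

*Proof.* Scale so that $\Lambda=1$. Suppose the integral tends to zero along a sequence of surfaces. We pass to subsequences freely and omit the index.

Any point within distance $9$ of $p$ at which $\lambda\ge3/4$ is the center of a flat disc of definite radius in $\mathcal B\cap\{\lambda>1/2\}$. On this disc $\sigma$ and all its derivatives are bounded. On a smaller disc $U\to0$ uniformly, because $U$ is subharmonic. Testing (5) against a cutoff gives $\sigma_x\to0$ there in $L^2$, and hence in $C^1$.

Follow the unit speed $e_1$-curve $\gamma$ from $p$. While $\lambda\ge3/4$, the derivatives along $\gamma$ of $\lambda$ and of the geodesic curvature $\pm\frac12e^{\sigma/2}\sigma_y$ tend to zero. So $\gamma$ is defined on $[0,7]$, and along it $\lambda\to1$ and $U\to0$. Its normal and geodesic curvatures tend to constants, and its geodesic torsion is zero.

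After rigid motions, $f\circ\gamma$ therefore converges in $C^1$ to a unit speed circle of circumference $L\le2\pi$. The derivative of $f+\nu/\kappa_1$ along $\gamma$ tends to zero. Hence the centers $F(c(\gamma(s)))$ converge uniformly to a single point, which we take as the origin.

*The curve nearly closes in $\Sigma$ itself.* The path $c\circ\gamma$ starts at the center of $B_p$, and its image under $F$ shrinks to a point. So it stays in $B_p$, and $o=c(\gamma(L))$ satisfies $\operatorname{dist}_W(o,c(p))\to0$.

The ray from $F(o)$ through $f(\gamma(L))$ approaches the normal line at $p$. It therefore meets the local graph around $p$ at a point $f(p')$ with $\operatorname{dist}_\Sigma(p,p')\to0$. Since $U\to0$ near $p$, the same path argument gives $\operatorname{dist}_W(c(p'),c(p))\to0$. Thus $o$ lies in the interiors of both $B_{p'}$ and $B_{\gamma(L)}$. Each of $p'$ and $\gamma(L)$ is then the first point at which the lift of the ray from $o$ meets $\Sigma$. So $p'=\gamma(L)$.

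Close $\gamma|_{[0,L]}$ by an arc of length tending to zero. The force form $(\nu+Hf)\times df$ is closed, so its integral over this null-homotopic loop vanishes. But along the loop
$$\nu+Hf=\kappa_1(f+\nu/\kappa_1)-\lambda f=-f+o(1).$$
The integral therefore tends to $-\oint f\times df$ over a round circle, which is nonzero. This is a contradiction. ∎

**Lemma 3 (away from umbilics).** *Let $H=1$, and let $p$ be the center of a flat disc of radius $R\ge R_0>0$. Then $U(p)$, $m(p)$ and $R$ are bounded above in terms of $R_0$ alone.*

*Proof.* By (5), $\Delta_0U\ge2U^2$. For $r<R$, the Keller–Osserman barrier $V=12r^2(r^2-|w|^2)^{-2}$ satisfies $\Delta_0V\le2V^2$ and blows up on $|w|=r$. The maximum principle gives $U\le V$. Hence $U(p)\le12/R^2$, and $U\le48/R_0^2$ on $\{|w|\le R/2\}$.

We claim that
$$\lambda(p)\ge1\quad\Longrightarrow\quad\lambda(p)R^2\le C(R_0).\tag{6}$$
Suppose a sequence violates this. Choose $q$ maximizing $\lambda(w)(R/2-|w|)^2$ on $\{|w|\le R/2\}$. Put $\Lambda=\lambda(q)\ge1$ and $r=\frac12(R/2-|w(q)|)$. Then $\Lambda r^2\to\infty$, and $\lambda\le4\Lambda$ on the flat disc of radius $r$ about $q$.

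Dilate the surface by $\Lambda$, and center the flat coordinate at $q$. We get flat discs of radii $r\sqrt\Lambda\to\infty$ on which
$$H\le1,\qquad \lambda(0)=1,\qquad \lambda\le4,\qquad 0\le U\le48/R_0^2 .$$
Along a subsequence, $H$ converges and $\sigma$ converges smoothly near $0$. Also $U$ converges weakly to a bounded subharmonic function on $\mathbb C$, which must be a constant $U_\infty$.

The intrinsic ball of radius $10$ lies in $\{|w|\le20\}$, and $da\le2\,dx\,dy$ where $\lambda>1/2$. So Lemma 2 gives $U_\infty>0$. Dropping nonnegative terms in (5) and passing to the limit near $0$, we find
$$0\ge4HU_\infty+\tfrac12U_\infty(\sigma_x^2+\sigma_y^2).$$
Thus in the limit $H=0$ and $\sigma$ is constant near $0$. This contradicts (1) and proves (6).

Now (6) bounds $\lambda(p)$, and hence $m(p)=(1+U(p))\lambda(p)$.

To bound $R$, assume $R\ge3$. If $\sigma<0$ throughout $\{|w|\le2\}$, then (1) makes $-\sigma$ a positive function with $(\Delta_0+4)(-\sigma)\le0$. This is impossible, since the first Dirichlet eigenvalue of that disc is less than $4$. So $\lambda\ge1$ at some point of it. Applying (6) at that point gives $(R-2)^2\le C(1)$. ∎

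**Lemma 4 (across umbilics).** *Let $H=1$, and let $D=\{|z|\le2\}$ be a conformal coordinate disc in $\Sigma$. Suppose that on $1\le|z|\le2$ we have*
$$M^{-1}\le|h|\le M,\qquad U\le M,\qquad m\le M .$$
*Then $\lambda\le C(M)$ on $D$.*

*Proof.* Define $v$ by $e^{2v}=me^{2u}$. By (3), $2\Delta_0v\ge(2\beta+E)e^{2u}$, so $v$ is subharmonic. On the annulus, $2v=\log((1+U)|h|)$ is bounded. Testing against a cutoff equal to $1$ on $\{|z|\le1\}$ gives
$$\int_{|z|\le1}(2\beta+E)\,da\le C(M).\tag{7}$$

**An isoperimetric inequality.** Measure tangent vectors $\xi\in\mathbb C$ by the seminorm
$$\|\xi\|=\big|e^v\xi-e^{-v}\overline{h\xi}\big|.$$
Equivalently,
$$\|\xi^1e_1+\xi^2e_2\|^2=\frac{(m-\lambda)^2(\xi^1)^2+(m+\lambda)^2(\xi^2)^2}{m}.$$
This has the form of the pullback metric of a harmonic map, as in [W]. Its area element is $\beta\,da$, whose density in the coordinate $z$ is $e^{2v}-|h|^2e^{-2v}$. We claim that every smooth Jordan domain $\Omega\subset D$ satisfies
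$$4\pi\int_\Omega\beta\,da\le\operatorname{Length}_{\|\cdot\|}(\partial\Omega)^2.\tag{8}$$

We adapt the harmonic majorant argument of Carleman and Beckenbach–Radó [BR]. Given $\delta>0$, choose a harmonic function $\tilde v$, smooth on $\overline\Omega$, with $v\le\tilde v\le v+\delta$ on $\partial\Omega$. Then $v\le\tilde v$ in $\Omega$. Choose a holomorphic $\Theta$ with $|\Theta|=e^{\tilde v}$, and set
$$\Psi=\int\Theta\,dz-\overline{\int(h/\Theta)\,dz}.$$
The Jacobian of $\Psi$ is $e^{2\tilde v}-|h|^2e^{-2\tilde v}$, which is at least the density of $\beta\,da$. Moreover $|d\Psi(\xi)|=|e^{\tilde v}\xi-e^{-\tilde v}\overline{h\xi}|$. Apply the planar isoperimetric inequality for signed area to the closed curve $\Psi|_{\partial\Omega}$, and let $\delta\to0$. This proves (8).

Let $\psi$ be smooth with compact support in the interior of $D$. Each regular superlevel set $\{\psi>s\}$, $0<s<1$, is covered by the Jordan domains bounded by its boundary curves. So (8) and the coarea formula give
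$$4\pi\int_{\psi\ge1}\beta\,da\le\Big(\int\|J\nabla\psi\|\,da\Big)^2,\tag{9}$$
where $J$ is rotation by a right angle. By mollification, (9) also holds for Lipschitz $\psi$.

**Decay of superlevel sets.** For $t\ge t_0=\log M$, put
$$b(t)=\int_{\{|z|\le1,\ \phi\ge t\}}\beta\,da.$$
Apply (9) to $\psi=\min\{1,(\phi-t)_+\}$. The definitions give $\|J\nabla\phi\|^2=\beta E$, so by Cauchy–Schwarz
$$4\pi\,b(t+1)\le b(t)\int_{D\cap\{t<\phi<t+1\}}E\,da .$$
Iterate this for $t=t_0,\dots,t_0+j-1$. By (7) and the arithmetic–geometric mean inequality,
$$b(t_0+j)\le C(C/j)^j.$$
Hence $e^tb(t)\to0$ as $t\to\infty$, at a rate depending only on $M$.

**Conclusion.** Suppose $\Lambda=\max_D\lambda=\lambda(p)>10M$. Then $|z(p)|<1$. On the annulus $ds^2\ge M^{-2}|dz|^2$, so the intrinsic ball of radius $10/\Lambda$ about $p$ lies in the interior of $D$. Since $m\ge\lambda$ and $\beta\ge\lambda U$, Lemma 2 gives
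$$b(\log(\Lambda/2))\ge\frac{\varepsilon}{2\Lambda}.$$
As $e^tb(t)\to0$, this bounds $\Lambda$. ∎

## 5. Proof of the theorem

Convergence in $\mathcal R_{g,k}$ lets us parametrize all the $f_i$ by one closed surface with $k$ fixed punctures, so that the complex structures converge smoothly on the closed surface. We use holomorphic charts that converge with them. We pass to subsequences freely and often omit the index $i$. All constants are independent of $i$.

### Step 1. The Hopf differentials converge

By (2), the $Q_i$ have only double poles, located at the punctures. Measure their size by the supremum of their coefficients in a finite atlas, using the coefficient of $dz^2/z^2$ in charts centered at punctures.

Suppose these sizes $t_i$ tend to infinity. By Montel's theorem, $Q_i/t_i$ converges to a nonzero differential. Near a point where the limit is finite and nonzero, the surfaces then contain flat discs of radius comparable to $\sqrt{t_i}$. This contradicts Lemma 3.

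Thus $Q_i\to Q_\infty$. The necksizes are bounded below, so by (2) $Q_\infty$ has a double pole at every puncture. In particular it has finitely many zeros. The coordinates $e^{2\pi\mathrm iw_i/\ell_i}$, suitably normalized, converge on fixed neighborhoods of the punctures. So the ends are half-cylinders $\{y\ge0\}\subset\mathbb C/\ell_i\mathbb Z$ whose flat coordinates converge, with $\ell_i\to\ell>0$.

### Step 2. The curvature is bounded

Choose disjoint coordinate discs $\{|z|\le2\}$ centered at the zeros of $Q_\infty$ and disjoint from these half-cylinders. There is $R_0>0$ such that, for large $i$, every point outside the discs $\{|z|<1\}$ is the center of a flat disc of radius $R_0$. Lemma 3 bounds $U$ and $m$ at all these points. Lemma 4 then gives $\lambda\le C$ on the whole surface.

### Step 3. The immersions converge

Let $ds_0^2$ equal $|dz|^2$ in the discs $\{|z|<1\}$, and $|Q_i|$ elsewhere. We claim
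$$C^{-1}ds_0^2\le ds^2\le C\,ds_0^2.\tag{10}$$
Outside the discs, the lower bound follows from $ds^2=|Q_i|/\lambda$. Inside, it follows from the minimum principle and the Gauss equation
$$\Delta_0u=\lambda|h|-e^{2u},\qquad 0\le\lambda|h|\le C.\tag{11}$$

For the upper bound, note that every point is the center of a conformal chart $\{|z|\le1\}$ in which $ds_0^2$ is uniformly comparable to $|dz|^2$ and (11) holds. For each $i$, the ratio $ds^2/ds_0^2$ is bounded, by the asymptotics theorem. Center such a chart where the ratio is at least half its supremum, and put $T=u(0)$. We may assume $T>0$.

In this chart $-C\le u\le T+C$ and $\Delta_0u\ge-Ce^{2T}$. So the mean $\bar u(r)$ of $u$ over $|z|=r$ satisfies $|\bar u(e^{-T})-T|\le C$. Put
$$G(s)=\bar u(e^s)+s-C_1e^{2s},$$
with $C_1$ a large fixed constant. By (11) and Jensen's inequality,
$$G''\le-e^{2G},\qquad G'(-\infty)=1,\qquad |G(-T)|\le C,\qquad G(0)\ge-C .$$
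Concavity gives $G\ge-C$ on $[-T,0]$, so $G''\le-c_0<0$ there. Hence
$$-C\le G(0)\le C+T-c_0T^2/2.$$
This bounds $T$ and proves (10).

Elliptic estimates for $\Delta_0u=|h|^2e^{-2u}-e^{2u}$ now bound all derivatives of $u$. By the Gauss–Weingarten equations, after rigid motions the $f_i$ converge smoothly on compact sets to an immersion $f$ with $H=1$. It is complete by (10), and it has the limiting conformal class.

We also have $\mu\le C$ everywhere. Outside the discs this is Step 2. Inside them, $m=e^{2v-2u}$, and the subharmonic function $v$ is bounded above by its boundary values.

### Step 4. The ends converge

On each half-cylinder, $U$ and $\sigma$ are bounded, and $\Delta_0U\ge4U+\sigma_x^2$ by (5). Comparison with $Ce^{-2y}+\delta e^{2y}$, followed by $\delta\to0$, gives
$$U\le Ce^{-2y}.\tag{12}$$
Testing against cutoffs shows that $\sigma_x=O(e^{-y})$ in $L^2$ on unit discs. Since $\Delta_0\sigma_x=-4(\cosh\sigma)\sigma_x$, the same bound holds pointwise and for all derivatives. Thus on each line $x=\text{const}$,
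$$\sigma_{yy}+4\sinh\sigma=O(e^{-y}).$$

Let $\Gamma_t$ be the phase flow of $\sigma''+4\sinh\sigma=0$. Its orbits are periodic, and the period is a locally Lipschitz function of the initial point. (At the rest point, a nondegenerate center, use polar coordinates.) So $\Gamma_t$ has Lipschitz constant at most $C(1+|t|)$ on bounded sets.

Put $\xi=(\sigma,\sigma_y)$, and let $\xi^D$ be the corresponding exact solution for the asymptote $f_i^D$. The curve $t\mapsto\Gamma_{y-t}(\xi(t))$, $t\ge y$, starts at $\xi(y)$ and has speed $O((1+t-y)e^{-t})$. For each $i$ it tends to $\xi^D(y)$, by the asymptotics theorem. Hence $\sigma-\sigma^D=O(e^{-y})$, uniformly in $i$. By (1), the same holds for all derivatives.

The coefficients of the orthonormal frame equations of $f_i$ and $f_i^D$ therefore differ by $O(e^{-y})$. Integrating from $y=\infty$, first for the frames and then for the immersions, gives
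$$|\partial^\alpha(f_i-f_i^D)|\le C_\alpha e^{-y}\qquad\text{for every multi-index }\alpha.\tag{13}$$
The unduloids $f_i^D$ have necksizes bounded below and, by (13), bounded position at $y=0$. So they subconverge to a parametrized unduloid $f^D$, and (13) passes to the limit. Thus $f$ is proper, its ends are embedded and have the limiting necksizes, and (b) holds.

### Step 5. The limit is Alexandrov embedded

By (13), sufficiently far along an end of $f_i$, the planes perpendicular to its axis cut it in nearly round circles. The distance required is independent of $i$. These circles bound discs that sweep out a solid tube in $\mathbb R^3$. The same is true for $f$.

The tube of $f_i$ lifts to $W_i$. Indeed, let $p$ lie on one of the circles. By (12) and (13), $F_i(B_p)$ is close to a ball tangent to the unduloid along a parallel. So it contains the point where the axis meets the disc. The radius from that point to $f_i(p)$ therefore lifts to $B_p$, continuously in $p$. Since the fibers of $F_i$ are discrete, all the lifted radii of one disc have the same initial point. Together they lift the tube to a piece of $W_i$ cut off by a flat disc.

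The pieces for different ends are disjoint, because two lifted discs that meet share a segment reaching $\Sigma$.

Since $\mu\le C$, the normal segments of a fixed small length form a collar of $\Sigma$ in $W_i$, with coordinates $(p,t)$. Choose a compact set $\Sigma_0\subset\Sigma$ whose complement lies well inside the tubes. On the collar, add $\chi(p,t)(f-f_i)(p)$ to $F_i$, where $\chi$ is a fixed compactly supported cutoff equal to $1$ on $\Sigma_0\times\{0\}$.

For large $i$ this change is $C^1$-small. The result is therefore an immersion that still embeds each tube, and it agrees with $f$ on $\Sigma_0$. Cut each tube along a planar cross-section with boundary in the interior of $\Sigma_0$, and replace the unbounded part by the corresponding solid tube of $f$. This gives a proper immersion of a manifold diffeomorphic to $W_i$, with boundary $f$ and inward normal $\nu$.

Hence $f\in\mathcal M_{g,k}$ and (a) holds. Since $\Phi(f)=\lim\Phi(f_i)$, preimages of compact sets under $\Phi$ are compact. ∎
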